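\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Posterior contraction in nonparametric inverse problems\\ without sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knapik and Salomond turn a posterior contraction rate for $Kf$ into a rate for $f$ by means of a modulus of continuity on a sieve, which must be constructed and shown to carry the posterior. We prove a general theorem for mixtures of log-concave priors in which only the mixing parameter is confined to a sieve. Their theorem is the case of point masses. For a log-concave prior and a Hilbertian testing distance, prior mass alone gives contraction in the direct and the inverse problem, for every linear operator and every seminorm loss. In the white noise model we obtain matching upper and lower bounds: we determine the direct rate of every log-concave prior, and its contraction radius in every loss at all probability levels beyond an explicit threshold. The threshold is optimal. As applications we obtain minimax rates in severely ill-posed problems that are neither conjugate nor diagonal, and we find the exact worst-case rate of Laplace priors in mildly ill-posed problems, which is polynomially slower than minimax.
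\end{abstract}

\section{Introduction}

In a statistical inverse problem the data $Y^n\sim P^n_{Kf}$ depend on the parameter $f$ through an operator $K$ with no continuous inverse. Given a prior $\Pi$ on $f$, one wants to know how fast the posterior contracts to the element $f_0$ that generated the data. For Gaussian priors in white noise the posterior can be computed \cite{KVZ}. For other priors the usual route starts from the testing theory of \cite{GV}, which controls the distance from $Kf$ to $Kf_0$.

The main theorem of Knapik and Salomond \cite[Theorem 2.1]{KS} supplies the remaining step. If the posterior concentrates on sets $\cS_n$, and contracts at rate $\delta_n$ in the direct problem, then it contracts in the inverse problem at the rate
\begin{equation}\label{eq:KS}
 \omega(\cS_n,f_0,\delta_n)=\sup\{\|f-f_0\|: f\in\cS_n,\ |Kf-Kf_0|\le\delta_n\}.
\end{equation}
Both hypotheses concern the posterior, and the theorem does not say how to choose $\cS_n$. The general results of Ray \cite{Ray} and of Gugushvili, van der Vaart and Yan \cite{GVY} also need a sieve, made of functions with a good projection or Galerkin approximation, whose complement has exponentially small prior mass. Agapiou and Math\'e \cite{AM} treat truncated Gaussian priors, for which the support is a sieve.

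Sieves are also needed in the direct problem, unless the likelihood is tempered \cite{BPY}. For Gaussian priors, van der Vaart and van Zanten \cite{VZ} showed that a suitable sieve exists as soon as the prior mass condition holds, and Castillo \cite{Cas} proved lower bounds. Agapiou, Dashti and Helin \cite{ADH} extended the upper bounds to products of exponential power distributions, with an additional term in the entropy. These arguments rest on the Gaussian or the product structure of the prior.

We show that log-concavity is enough. Our results are the following.
\begin{enumerate}
\item Theorem~\ref{th:main} extends the theorem of \cite{KS} to a sieve that acts only on a hyperparameter, given which the prior is log-concave. For a log-concave prior the sieve disappears, and the bound is as good as that of the best sieve (Proposition~\ref{pr:modulus}).
\item Theorem~\ref{th:cover} extends the result of \cite{VZ}, for Hilbert norms, to all log-concave measures. This removes the second hypothesis of \cite{KS} as well (Corollary~\ref{co:mass}).
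\item In white noise, Theorem~\ref{th:exact} gives two-sided bounds with universal constants, for every log-concave prior, operator, loss and truth. Proposition~\ref{pr:example} shows that its range cannot be enlarged.
\end{enumerate}

The first result depends on a recent advance in convex geometry. Zhang \cite{Zh} proved Lata\l a's conjecture that weak and strong moments of log-concave vectors are comparable in every norm; the Euclidean case is due to Paouris \cite{Pa}. We need a variant in which the mean of the norm is replaced by an exponentially small quantile. We prove it in full as Lemma~\ref{le:ws}, by Zhang's method of entropy interpolation and label resampling. The closest result to Theorem~\ref{th:cover} that we know is the dual Sudakov inequality for ellipsoids of Mendelson, Milman and Paouris \cite{MMP}, which covers centroid bodies at the scale of the mean norm. Theorem~\ref{th:exact} can be seen as a Bayesian counterpart of Chatterjee's description of convex least squares \cite{Ch}.

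Section~\ref{sec:general} contains the general results. Section~\ref{sec:wn} treats the white noise model, including mildly and severely ill-posed problems. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} discusses what remains open.

The letters $c,C$ denote positive constants that may change from line to line. They are universal, except in the examples of Sections~\ref{sec:mild} and~\ref{sec:severe} and their proofs. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Expectation under $f_0$ is denoted by $\E_0$, relative entropy by $\KL(\cdot\,\|\,\cdot)$, and mutual information by $I(\cdot\,;\cdot)$.

\section{General theorem}\label{sec:general}

Let $\F$ be a separable Banach space and $K$ a bounded linear map from $\F$ into a normed space $(\G,|\cdot|)$. The loss $\|\cdot\|$ is any continuous seminorm on $\F$. The observation $Y^n$ has a jointly measurable density $p_f$, and the posterior, given by Bayes' formula, is assumed to be defined almost surely under $f_0$. Priors may depend on $n$. We put
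\[
 A_\delta=\{f\in\F:|Kf-Kf_0|\le\delta\}.
\]

A Borel probability measure $\eta$ on $\F$ is \emph{log-concave} if $\eta(sA+(1-s)B)\ge\eta(A)^s\eta(B)^{1-s}$ for all compact $A,B$ and $0<s<1$. Examples are Gaussian, Laplace and Besov priors, uniform distributions on convex bodies, and point masses. The class is stable under continuous affine maps, conditioning on closed convex sets and multiplication by continuous log-concave functions \cite{Bo}. No independence is involved.

Let $\bar f_\eta$ be the mean of $\eta$. For $t\ge1$ define
\begin{align*}
 \rho_t(\eta)&=\min\{r\ge0:\eta(\|f-f_0\|\le r)\ge e^{-t}\},\\
 \sigma_t(\eta)&=\sup_{\ell}\Bigl(\int|\ell(f-\bar f_\eta)|^t\,d\eta(f)\Bigr)^{1/t},
\end{align*}
where $\ell$ ranges over the linear functionals with $|\ell(h)|\le\|h\|$ for all $h$. Our substitute for \eqref{eq:KS} is built from
\[
 \Omega_t(\eta)=\rho_t(\eta)+\sigma_t(\eta).
\]
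The first term only asks that an exponentially small part of $\eta$ be close to $f_0$. The second only involves one-dimensional marginals.

Consider a prior of the form $\tau\sim\Lambda$, $f\mid\tau\sim\Pi_\tau$, with every $\Pi_\tau$ log-concave. Every prior can be written in this way, with point masses if necessary. Call a sequence $t_n\ge1$ \emph{admissible} if $\E_0\Pi(E_n\mid Y^n)\to0$ for all sets $E_n$ of pairs $(\tau,f)$ with $\Pi(E_n)\le e^{-t_n}$. Admissible sequences always exist, since $\E_0\Pi(\cdot\mid Y^n)$ is absolutely continuous with respect to $\Pi$. To obtain an explicit one, let $B_n(\epsilon)$ be the set of $f$ for which $\log(p_{f_0}/p_f)$ has mean and variance at most $n\epsilon^2$ under $f_0$, and suppose that
\begin{equation}\label{eq:mass}
 \Pi(B_n(\epsilon_n))\ge e^{-n\epsilon_n^2},\qquad n\epsilon_n^2\to\infty.
\end{equation}
By \cite[Lemma 10]{GV}, $\int p_f/p_{f_0}\,d\Pi\ge e^{-3n\epsilon_n^2}$ with probability tending to one. Hence $t_n=4n\epsilon_n^2$ is admissible.

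\begin{theorem}\label{th:main}
Let $t_n$ be admissible, and let the sets $T_n$ and the numbers $\delta_n$ satisfy
\begin{align}
 \E_0\Pi(\tau\notin T_n\mid Y^n)&\to0,\label{eq:h1}\\
 \E_0\Pi(f\notin A_{\delta_n}\mid Y^n)&\to0.\label{eq:h2}
\end{align}
With the convention $\sup\emptyset=0$, put
\[
 r_n=\sup\bigl\{\Omega_{t_n}\bigl(\Pi_\tau(\cdot\mid A_{\delta_n})\bigr):\tau\in T_n,\ \Pi_\tau(A_{\delta_n})\ge e^{-t_n}\bigr\}.
\]
Then $\E_0\Pi(\|f-f_0\|>Cr_n\mid Y^n)\to0$ for a universal constant $C$.
\end{theorem}

The proof is given in Section~\ref{sec:pmain}.

If $\tau=f$ and the $\Pi_\tau$ are point masses, then $r_n=\omega(T_n,f_0,\delta_n)$ for every $t_n$. This is the theorem of \cite{KS}; in this case the linear structure plays no role and one can take $C=1$. For conditionally Gaussian or Laplace priors, \eqref{eq:h1} restricts only the truncation level, bandwidth or scale. For a log-concave prior, \eqref{eq:h1} is void.

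In the last case $r_n$ is bounded by an ordinary modulus of continuity. The $L_t$-centroid body of $\Pi$ and its modulus are
\begin{align*}
 \cZ_t&=\{h\in\F:|\ell(h)|\le\|\ell(f-\bar f_\Pi)\|_{L^t(\Pi)}\text{ for all }\ell\in\F^*\},\\
 \omega_t(\delta)&=\sup\{\|h\|:h\in\cZ_t,\ |Kh|\le\delta\}.
\end{align*}
For a Gaussian prior, $\cZ_t$ is a ball of radius of order $\sqrt t$ in the reproducing kernel Hilbert space. In infinite dimensions it typically has prior mass zero, so it is not a sieve.

\begin{proposition}\label{pr:modulus}
Let $\Pi$ be log-concave, $\Pi(A_\delta)>0$, and $\eta=\Pi(\cdot\mid A_\delta)$.
\begin{enumerate}
\item[(i)] If $t\ge1$ and $\Pi(f\in A_\delta:\|f-f_0\|\le\rho)\ge e^{-t}$, then $\Omega_t(\eta)\le\rho+2e\,\omega_t(\delta)$.
\item[(ii)] If $t\ge4$ and $\Pi(\cS^c)\le e^{-t/4}\Pi(A_\delta)$, then $\Omega_t(\eta)\le C\omega(\cS,f_0,\delta)$.
\end{enumerate}
\end{proposition}

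Take $t=4n\epsilon_n^2$ and suppose $B_n(\epsilon_n)\subset A_{\delta_n}$. For large $n$, part (ii) then applies to every sieve that satisfies the prior mass criterion of \cite[Lemma 2.1]{KS}. No such sieve improves on Theorem~\ref{th:main} by more than a constant.

The next theorem disposes of \eqref{eq:h2}. Here $B(x,r)$ is a closed ball.

\begin{theorem}\label{th:cover}
Let $\mu$ be log-concave on a separable Hilbert space. Suppose that $\mu(B(x_0,\epsilon))\ge e^{-t}$ for some $x_0$, $\epsilon>0$ and $t\ge1$. Then the set
\[
 S=\{x:\mu(B(x,26\epsilon))\ge e^{-92t}\}
\]
satisfies $\mu(S^c)\le e^{-t}$. Every subset of $S$ can be covered by at most $e^{92t}$ balls of radius $52\epsilon$ with centres in that subset.
\end{theorem}

We combine this with the usual assumption that the model admits local tests:
\begin{itemize}
\item[(T)] $\G$ is a Hilbert space, and there are $c_0,\xi>0$ with the following property. For all $n$ and all $f_1$ with $\Delta=|Kf_1-Kf_0|>0$ there is a test $\phi$ such that $\E_0\phi\le e^{-c_0n\Delta^2}$, and $\E_f(1-\phi)\le e^{-c_0n\Delta^2}$ whenever $|Kf-Kf_1|\le\xi\Delta$.
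\end{itemize}
This condition does not involve the prior. It holds in white noise and in fixed design Gaussian regression, which are the models studied in \cite{KS}.

\begin{corollary}\label{co:mass}
Let $\Pi$ be log-concave. Assume \textup{(T)}, \eqref{eq:mass}, and
\begin{equation}\label{eq:mass2}
 \Pi\bigl(|Kf-Kf_0|\le\epsilon_n,\ \|f-f_0\|\le\rho_n\bigr)\ge e^{-n\epsilon_n^2}.
\end{equation}
Then, for a constant $M$ depending only on $c_0$ and $\xi$,
\[
 \E_0\Pi\Bigl(|Kf-Kf_0|>M\epsilon_n\ \text{ or }\ \|f-f_0\|>M\bigl(\rho_n+\omega_{n\epsilon_n^2}(\epsilon_n)\bigr)\Bigm|Y^n\Bigr)\to0.
\]
\end{corollary}

In white noise $B_n(\epsilon)=A_\epsilon$, so only \eqref{eq:mass2} and $n\epsilon_n^2\to\infty$ have to be checked.

\begin{remark}
The corollary fails for a mixture of just two log-concave measures. In white noise on $\R^D$, take $K$ to be the identity, $f_0=0$, and give equal weights to the point mass at $0$ and to $N(0,D^{-1}\mathrm{Id})$. If $D/n^2\to\infty$, the two marginal laws of the data merge. About half of the posterior mass then stays at distance close to one from $f_0$.
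\end{remark}

\section{White noise model}\label{sec:wn}

We now observe $Y^n=Kf+n^{-1/2}Z$, where $Z$ is white noise on a separable Hilbert space $\G$. The prior $\Pi$ is log-concave. In this model the direct rate and an adequate level $t$ can be read off the prior, and the bounds can be reversed.

\subsection{Exact rates}

Let $\bar\Pi_n=\E_0\Pi(\cdot\mid Y^n)$ be the expected posterior, and let
\[
 dQ_n(f)\propto e^{-n|Kf-Kf_0|^2/2}\,d\Pi(f)
\]
be the posterior for noiseless data. Put
\[
 e_n^2=\int|Kf-Kf_0|^2\,dQ_n(f),\qquad m_n=1+ne_n^2 .
\]
If $\Pi(A_\epsilon)\ge e^{-n\epsilon^2}$, then $e_n^2\le3\epsilon^2$, because $\KL(Q_n\|\Pi)\ge0$. However, $e_n$ can be of smaller order than every such $\epsilon$. Finally, let $M_t(\eta)=(\int\|f-f_0\|^t\,d\eta)^{1/t}$, and define the contraction radius at level $t$ by
\[
 r_n(t)=\min\{r\ge0:\E_0\Pi(\|f-f_0\|>r\mid Y^n)\le e^{-t}\}.
\]

\begin{theorem}\label{th:exact}
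The following hold with universal constants, for every log-concave $\Pi$, every $K$, $\|\cdot\|$, $f_0$ and $n$, and every $t\ge1$.
\begin{enumerate}
\item[(i)] The measure $\bar\Pi_n$ is log-concave, and $r_n(t)\asymp M_t(\bar\Pi_n)$.
\item[(ii)] In the direct problem,
\[
 \tfrac12e_n\le\Bigl(\E_0\int|Kf-Kf_0|^2\,d\Pi(f\mid Y^n)\Bigr)^{1/2}\le12e_n .
\]
If $e_n>0$, then also $\E_0\Pi(|Kf-Kf_0|\le ue_n\mid Y^n)\le Cu$ for all $u>0$.
\item[(iii)] In the inverse problem, with $\kappa=\max(1,m_n/t)$,
\[
 c\kappa^{-1}\,\Omega_t(Q_n)\le r_n(t)\le C\kappa\,\Omega_t(Q_n).
\]
In particular, $r_n(t)\asymp\Omega_t(Q_n)$ for all $t\ge m_n$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pexact}. By (ii), $e_n$ is the exact direct rate: the posterior leaves every ball of radius $o(e_n)$. By (iii), the posterior risk in any loss is at most $C\Omega_{m_n}(Q_n)$.

One would like to have $r_n(t)\asymp\Omega_t(Q_n)$ for all $t\ge1$, so that the noiseless posterior gave the exact rate in every loss. This is false, and the factor $\kappa$ in the upper bound cannot be improved.

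\begin{proposition}\label{pr:example}
For every large $d$ there is an instance on $\R^{d+1}$ with $n=1$ and $m_n\le d+1$ such that $r_n(t)\ge c(d/t)\,\Omega_t(Q_n)>0$ for all $1\le t\le d$.
\end{proposition}

\subsection{Mildly ill-posed problems}\label{sec:mild}

Let $\F=\G=\ell_2$ with the $\ell_2$ loss, and write $\|h\|_s^2=\sum_i i^{2s}h_i^2$. For $\alpha>0$ and $q\ge1$ we use the prior
\begin{equation}\label{eq:prior}
 f_i=i^{-\alpha-1/2}\xi_i,\qquad \xi_i\text{ independent with density proportional to }e^{-|x|^q}.
\end{equation}
The truth belongs to $\Theta(R)=\{f:|f_i|\le Ri^{-\alpha-1/2}\text{ for all }i\}$. As in \cite{GVY}, we only assume that
\begin{equation}\label{eq:smooth}
 |Kh|\asymp\|h\|_{-p},\qquad h\in\ell_2,
\end{equation}
for some $p>0$. The minimax rate over $\Theta(R)$ is $n^{-\alpha/(2\alpha+2p+1)}$.

\begin{theorem}\label{th:mild}
Put
\[
 \gamma=\frac{p\,(2/q-1)_+}{2\alpha+2p+1},\qquad \zeta_n=n^{-(\alpha-\gamma)/(2\alpha+2p+1)}.
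\]
\begin{enumerate}
\item[(i)] Under \eqref{eq:smooth}, $\E_0\Pi(\|f-f_0\|>C\zeta_n\mid Y^n)\to0$ for every $f_0\in\Theta(R)$.
\item[(ii)] If $1\le q<2$, there are an operator $K$ satisfying \eqref{eq:smooth}, a number $R$ and an $f_0\in\Theta(R)$ such that $\E_0\Pi(\|f-f_0\|\le c\zeta_n\mid Y^n)\to0$ along a subsequence.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pmild}. For $q=2$, part (i) agrees with the rate in \cite{GVY}. For $q<2$ it could also be assembled from \cite{KS} and the concentration inequality in \cite{ADH}. The point is that the exponent $\gamma$, which comes from the term $\omega_t$ in Corollary~\ref{co:mass}, is attained. Under the standard condition \eqref{eq:smooth}, a Laplace prior of matching regularity can therefore be polynomially suboptimal. It can even be inconsistent when $p>\alpha(2\alpha+2p+1)$.

\subsection{Severely ill-posed problems}\label{sec:severe}

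We keep the prior \eqref{eq:prior}, and now assume that $|Kh|^2\asymp\sum_ie^{-2i^p}h_i^2$ for some $p\ge1$.

\begin{theorem}\label{th:severe}
If $q\ge2$, then $m_n\lesssim(\log n)^{1/p}$ and
\[
 \E_0\int\|f-f_0\|\,d\Pi(f\mid Y^n)\lesssim(\log n)^{-\alpha/p},
\]
uniformly over $f_0\in\Theta(R)$.
\end{theorem}

This is the minimax order. The operator need not be diagonal, and the prior is neither truncated nor, for $q>2$, conjugate. The proof, in Section~\ref{sec:psevere}, uses the level $m_n$. Condition \eqref{eq:mass} would force a level larger by a factor $\log n$, since it requires of the order of $(\log n)^{1/p}$ coordinates to be matched with precision polynomial in $n$.

\section{Proofs}\label{sec:proofs}

We use the following standard facts. In (L1)--(L3), $\eta$ is log-concave and $N$ is a continuous seminorm of $f$ minus a fixed element.
\begin{itemize}
\item[(L1)] $\|N\|_{L^t(\eta)}\le C(t/s)\|N\|_{L^s(\eta)}<\infty$ for $1\le s\le t$.
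\item[(L2)] If $t\ge1$ and $\eta(N>r)\le e^{-t}$, then $\|N\|_{L^t(\eta)}\le Cr$.
\item[(L3)] If $\|N\|_{L^1(\eta)}>0$, then $\eta(N\le u\|N\|_{L^1(\eta)})\le Cu$ for $u>0$.
\item[(L4)] Let $\eta$ be log-concave on $\R^k$. If $2h((x+w)/2)\ge a(x)+b(w)$ for all $x,w$, then $2\log\int e^hd\eta\ge\log\int e^ad\eta+\log\int e^bd\eta$. Moreover, any two laws $\nu,\nu'$ with bounded densities relative to $\eta$ have a coupling $(X,W)$ for which the law $\nu''$ of $(X+W)/2$ satisfies $2\KL(\nu''\|\eta)\le\KL(\nu\|\eta)+\KL(\nu'\|\eta)$.
\item[(L5)] Let $d\eta\propto e^{\ip zx-\lambda|x|^2/2}d\mu$, with $\mu$ log-concave on $\R^k$ and $\lambda>0$. Then $\lambda W_2^2(\nu,\eta)\le2\KL(\nu\|\eta)$ for all $\nu$, where $W_2$ is the quadratic Wasserstein distance. Also $\int e^{sg}d\eta\le e^{s^2/(2\lambda)}$ for every centred $1$-Lipschitz $g$.
\end{itemize}
The first two follow from Borell's lemma \cite{Bo}, see \cite[Section 2.4]{BGVV}, and (L3) is from \cite{La}. Fact (L4) is the Pr\'ekopa--Leindler inequality together with the displacement convexity of entropy \cite[Section 9.4]{AGS}. For (L5) see \cite{BL}. We also use the Gibbs inequality $\int g\,d\nu\le\KL(\nu\|\eta)+\log\int e^gd\eta$, and the chain rule
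\begin{equation}\label{eq:chain}
 \E\,\KL(\mathcal L(X\mid U)\|\eta)=I(U;X)+\KL(\mathcal L(X)\|\eta),
\end{equation}
where $\mathcal L$ denotes a law.

\subsection{Proof of the main theorem}\label{sec:pmain}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $C$ be the constant in \eqref{eq:ws} below, and let $E=\{f\in A_{\delta_n}:\|f-f_0\|>Cr_n\}$. Fix $\tau\in T_n$. If $\Pi_\tau(A_{\delta_n})<e^{-t_n}$, then $\Pi_\tau(E)\le e^{-t_n}$ trivially. Otherwise the same bound follows from Lemma~\ref{le:ws}, applied to the log-concave measure $\Pi_\tau(\cdot\mid A_{\delta_n})$. So $T_n\times E$ has prior mass at most $e^{-t_n}$, and by admissibility its expected posterior mass tends to zero. Now use \eqref{eq:h1} and \eqref{eq:h2}.
\end{proof}

\begin{lemma}\label{le:ws}
For every log-concave $\eta$ and $t\ge1$,
\begin{equation}\label{eq:ws}
 \eta\bigl(\|f-f_0\|>C\Omega_t(\eta)\bigr)\le e^{-t},
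\end{equation}
and $\Omega_t(\eta)\asymp M_t(\eta)$.
\end{lemma}

\begin{proof}
We adapt the argument of \cite[Section 2]{Zh} to two changes of measure. Write $\sigma=\sigma_t(\eta)$. We claim that any probability measures $\nu,\nu'\le e^t\eta$ satisfy
\begin{equation}\label{eq:compare}
 \int\|f-f_0\|\,d\nu\le5\int\|f-f_0\|\,d\nu'+C\sigma .
\end{equation}
Suppose this is proved, and let $\nu'$ be $\eta$ conditioned on $\|f-f_0\|\le\rho_t(\eta)$. If $\eta(\|f-f_0\|>r)\ge e^{-t}$, let $\nu$ be $\eta$ conditioned on this event. Then \eqref{eq:compare} gives $r<5\rho_t(\eta)+C\sigma$, which proves \eqref{eq:ws}. By (L2), $M_t\lesssim\Omega_t$. Conversely, $\rho_t\le2M_t$ by Markov's inequality, and $\sigma_t\le2M_t$.

\emph{Reduction.} Write $\|h\|=\sup_j|\ell_j(h)|$ for a sequence of functionals. By monotone convergence it suffices to treat the maximum over $j\le J$. We push the three measures forward by $f\mapsto(\ell_j(f-f_0))_{j\le J}$ and keep their names. The loss becomes $N(x)=\max_{u\in T}\ip ux$, where $T$ consists of the $2J$ signed coordinate vectors of $\R^J$.

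Let $\pi$ be the law of a maximiser $u(X)\in T$ when $X\sim\nu$. For $\zeta\in\{\nu,\nu'\}$ and $s>0$ put
\[
 \Phi_\zeta(s)=\sup\{\E\ip UX-sI(U;X):U\sim\pi,\ X\sim\zeta\}.
\]
This function is nonincreasing, $|\Phi_\zeta|\le\int N\,d\zeta$, and $\Phi_\nu(s)\ge\int N\,d\nu-s\log(2J)$.

\emph{Comparison of increments.} Take couplings $(U,X)$ and $(U,W)$ with $U\sim\pi$, $X\sim\nu$ and $W\sim\nu'$. Given each value of $U$, couple $X$ and $W$ as in (L4), and let $V=(X+W)/2$. By \eqref{eq:chain},
\[
 2I(U;V)\le I(U;X)+I(U;W)+2t .
\]
Draw $U'$ from $\mathcal L(U\mid V)$, independently of $(X,W)$ given $V$. Then $(U',V)$ has the law of $(U,V)$. By data processing, $I(U';X)$ and $I(U';W)$ are both at most $I(U';V)$. Therefore
\begin{align*}
 \E\ip U{X+W}-sI(U;X)-sI(U;W)
 &\le\E\ip{U'}{X+W}-2sI(U';V)+2st\\
 &\le\Phi_\nu(3s/2)+\Phi_{\nu'}(s/2)+2st .
\end{align*}
Taking suprema over the two couplings gives
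\[
 \Phi_\nu(s)-\Phi_\nu(3s/2)\le\Phi_{\nu'}(s/2)-\Phi_{\nu'}(s)+2st .
\]
Sum this over $s=s_j=(2/3)^js_0$, $j\ge1$. Since $s_j/2\ge s_{j+2}$, the differences on the right add up to at most twice the oscillation of $\Phi_{\nu'}$. Hence, for every $s_0>0$,
\begin{equation}\label{eq:tele}
 \int N\,d\nu\le\Phi_\nu(s_0)+4\int N\,d\nu'+4s_0t .
\end{equation}

\emph{The initial term.} Let $\bar x$ be the mean of $\eta$. For $u\in T$, (L1) bounds the $L^j(\eta)$ norm of $\ip u{x-\bar x}$ by $C\sigma\max(1,j/t)$. Expanding the exponential, we find for every $s_0>2eC\sigma/t$ that
\[
 \int e^{\ip u{x-\bar x}/s_0}\,d\eta\le e^t+\sum_{j>t}2^{-j}\le e^{2t}.
\]
The Gibbs inequality for $\nu'$ and $-u$ yields $\ip u{\bar x}\le\int N\,d\nu'+3s_0t$. Applied conditionally on $U$ and combined with \eqref{eq:chain}, it also yields $\E\ip U{X-\bar x}\le s_0(I(U;X)+3t)$ for $X\sim\nu$. Thus $\Phi_\nu(s_0)\le\int N\,d\nu'+6s_0t$. Insert this in \eqref{eq:tele} and let $s_0\downarrow2eC\sigma/t$ to obtain \eqref{eq:compare}.
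\end{proof}

\subsection{Remaining proofs of Section~\ref{sec:general}}

\begin{proof}[Proof of Proposition~\ref{pr:modulus}]
(i) Clearly $\rho_t(\eta)\le\rho$ and $\eta\le e^t\Pi$. Fix $\ell$ as in the definition of $\sigma_t$. Choose $g$ in the unit ball of the dual of $L^t(\eta)$ such that $h=\int g(f)(f-\bar f_\eta)\,d\eta(f)$ satisfies $\ell(h)=\|\ell(f-\bar f_\eta)\|_{L^t(\eta)}$. Then $|Kh|\le2\delta$, and for every $\ell'\in\F^*$,
\[
 |\ell'(h)|\le\|\ell'(f-\bar f_\eta)\|_{L^t(\eta)}\le2\|\ell'(f-\bar f_\Pi)\|_{L^t(\eta)}\le2e\|\ell'(f-\bar f_\Pi)\|_{L^t(\Pi)}.
\]
So $h/(2e)\in\cZ_t$, and $\ell(h)\le\|h\|\le2e\,\omega_t(\delta)$.

(ii) We have $\eta(\|f-f_0\|>\omega(\cS,f_0,\delta))\le\eta(\cS^c)\le e^{-t/4}$. Apply (L2), (L1) and Lemma~\ref{le:ws}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Points of $S$ at mutual distances greater than $52\epsilon$ are centres of disjoint balls of mass at least $e^{-92t}$. This proves the covering statement.

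To bound $\mu(S^c)$, translate and rescale so that $x_0=0$ and $\epsilon=\sqrt t$. Let $P_k$ be finite rank orthogonal projections increasing to the identity. The image of $\mu$ under $P_k$ satisfies the hypothesis, and the sets $\{x:\mu(v:|P_k(v-x)|\le26\epsilon)\ge e^{-92t}\}$ decrease to $S$. So we may work in $\R^k$.

Suppose that $\mu(S^c)>e^{-t}$. Put $\nu=\mu(\cdot\mid S^c)$ and $\mu'=\mu(\cdot\mid B(0,\sqrt t))$. Both have relative entropy at most $t$ with respect to $\mu$. Let $X\sim\nu$ and $Y=X+Z$, with $Z$ an independent standard normal vector. Let $\nu_y$ be the law of $X$ given $Y=y$, with mean $\hat x(y)$, and write
\[
 \varphi(y,x)=\log\frac{p(y\mid x)}{p(y)},\qquad I=I(X;Y)=\E\varphi(Y,X),\qquad D=\E|X-\hat x(Y)|^2 .
\]
Both $I$ and $D$ are finite. By \cite{GSV}, $2I$ is the integral over $s\in[0,1]$ of the minimum mean square error for estimating $X$ from $\sqrt sX+Z$. That error is nonincreasing in $s$, so $D\le2I$.

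Since $\varphi(y,x+w)=\varphi(y,x)+\ip{y-x}w-|w|^2/2$ and $\ip{x-\hat x}w\le|x-\hat x|^2/8+2|w|^2$, we have $2\varphi(y,x+w)\ge a_y(x)+b_y(w)$, where
\[
 a_y(x)=2\varphi(y,x)-\tfrac14|x-\hat x(y)|^2,\qquad b_y(w)=2\ip{y-\hat x(y)}w-5|w|^2 .
\]
By (L4) and the Gibbs inequality,
\[
 2\log\int e^{\varphi(y,2v)}\,d\mu(v)\ge\int a_y\,d\nu_y-\KL(\nu_y\|\mu)+\int b_y\,d\mu'-t .
\]
Take the expectation at $y=Y$. On the left it is at most zero by Jensen's inequality, because $\E e^{\varphi(Y,x)}=1$ for every $x$. On the right, $\E(Y-\hat x(Y))=0$, and $\E\,\KL(\nu_Y\|\mu)\le I+t$ by \eqref{eq:chain}. Hence
\[
 0\ge2I-D/4-(I+t)-5t-t\ge I/2-7t .
\]
It follows that $D\le28t$ and $\E\,\KL(\nu_Y\|\mu)\le15t$.

By Markov's inequality there is a $y$ with $\KL(\nu_y\|\mu)\le45t$ and $\int|x-\hat x(y)|^2d\nu_y\le84t$. The ball $B=B(\hat x(y),13\sqrt t)$ then has $\nu_y(B)\ge1/2$. From $\KL(\nu_y\|\mu)\ge\nu_y(B)\log(1/\mu(B))-\log2$ we get $\mu(B)\ge e^{-92t}$. Now $\nu_y$ is carried by $S^c$, so $B$ contains a point $x\notin S$. But $B\subset B(x,26\sqrt t)$ implies $x\in S$, a contradiction.
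\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:mass}]
Let $t_n=4n\epsilon_n^2$, which is admissible. Apply Theorem~\ref{th:cover} to the law of $Kf$, with $t=t_n$ and $\epsilon=\epsilon_n$. The posterior mass of $\{Kf\notin S\}$ tends to zero.

Choose $M_0\ge1$ with $\xi M_0\ge52$ and $c_0M_0^2\ge400$. Cover $\{Kf\in S:f\notin A_{M_0\epsilon_n}\}$ by at most $e^{368n\epsilon_n^2}$ balls of radius $52\epsilon_n$ centred in this set, and take the maximum of the corresponding tests from (T). Its error of the first kind is at most $e^{-32n\epsilon_n^2}$. Its error of the second kind on this set is at most $e^{-400n\epsilon_n^2}$. With the lower bound $e^{-3n\epsilon_n^2}$ on $\int p_f/p_{f_0}\,d\Pi$, this proves \eqref{eq:h2} for $\delta_n=M_0\epsilon_n$.

Now apply Theorem~\ref{th:main} and Proposition~\ref{pr:modulus}(i). By (L1) we have $\cZ_{4t}\subset C\cZ_t$, so $\omega_{t_n}(\delta_n)\le CM_0\,\omega_{n\epsilon_n^2}(\epsilon_n)$.
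\end{proof}

\subsection{Proofs of Section~\ref{sec:wn}}

\subsubsection{Exact rates}\label{sec:pexact}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
We drop the index $n$ and write $x=\sqrt nK(f-f_0)$. Assume first that $\G=\R^k$. Under $f_0$ the posterior is $Q_Z$, where $Z$ is standard normal and
\[
 dQ_z=e^{\ip zx}\,dQ/D(z),\qquad D(z)=\int e^{\ip zx}\,dQ .
\]

\emph{Step 1: log-concavity.} By the Gaussian shift formula, the density of $\bar\Pi$ with respect to $\Pi$ is proportional to
\[
 \E\bigl[e^{\ip Zx-|x|^2/2}/D(Z)\bigr]=\E[1/D(Z+x)] .
\]
As $D$ is log-convex, this is a log-concave function of $x$ by Pr\'ekopa's theorem. It is positive, and it is finite by \eqref{eq:dens} below. So $\bar\Pi$ is log-concave. Markov's inequality and (L2) give the rest of (i).

\emph{Step 2: the direct problem.} Let $\eta$ be a law on $\R^k$ as in (L5), with $\lambda=1$. Its tilts $d\eta_z\propto e^{\ip zx}d\eta$ are of the same form. Let $b(z)$ be the mean of $\eta_z$, and let $L(\eta)^2=\int|x|^2d\eta$. Using (L5) in both directions,
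\begin{equation}\label{eq:tilt}
 W_2^2(\eta_z,\eta_{z'})\le\KL(\eta_z\|\eta_{z'})+\KL(\eta_{z'}\|\eta_z)=\ip{z-z'}{b(z)-b(z')} .
\end{equation}
Since $|b(z)-b(z')|\le W_2(\eta_z,\eta_{z'})$, it follows that $W_2(\eta_z,\eta_{z'})\le|z-z'|$. In particular $L_s=(\E L(\eta_{sZ})^2)^{1/2}$ is finite. The Jacobian of $b$ at $z$ is the covariance of $\eta_z$, so Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
 \E W_2^2(\eta_{sZ},\eta)\le s\,\E\ip Z{b(sZ)}=s^2\,\E\operatorname{tr}\operatorname{Cov}(\eta_{sZ})\le s^2L_s^2 .
\end{equation}
By the triangle inequality, $|L_s-L(\eta)|\le sL_s$. For $s=1$ this gives $L(\eta)\le2L_1$. For the reverse bound write $Z=(Z_1+Z_2)/\sqrt2$ with independent standard normal $Z_1,Z_2$. Apply the inequality with $s=1/\sqrt2$, first to $\eta_{Z_1/\sqrt2}$ and then to $\eta$. This gives
\[
 L_1\le(1-1/\sqrt2)^{-2}L(\eta)\le12L(\eta).
\]
From now on let $\eta$ be the law of $x$ under $Q$. Then $L(\eta)^2=ne_n^2$, and we have proved the first claim of (ii). The second follows from (i), (L1) and (L3).

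\emph{Step 3: density bounds.} The function $\log D$ is convex, vanishes at zero and has gradient $b$. Hence $\ip z{b(0)}\le\log D(z)\le\ip z{b(z)}$, and $\E\log D(Z)\le144m$ by \eqref{eq:ibp}. Using Jensen's inequality for the lower bound, we obtain
\begin{equation}\label{eq:dens}
 e^{-144m}\le\frac{d\bar\Pi}{dQ}=\E\,\frac{e^{\ip Zx}}{D(Z)}\le e^{|x-b(0)|^2/2}.
\end{equation}

\emph{Step 4: the inverse problem.} Let $t\ge m$. The lower bound in \eqref{eq:dens} gives $M_t(Q)\le e^{144}M_t(\bar\Pi)$.

For the converse, the function $z\mapsto\int|x|\,dQ_z$ is $1$-Lipschitz by Step 2, and its Gaussian mean $\bar a$ is at most $12\sqrt m$. Applying (L5) to $\eta_z$ and then to $Z$ gives $\int e^{s(|x|-\bar a)}d\bar\Pi\le e^{s^2}$. Hence $\bar\Pi(|x|>15\sqrt t)\le e^{-2t}$. On the set $\{|x|\le15\sqrt t\}$ the density in \eqref{eq:dens} is at most $e^{128t}$, because $|b(0)|\le\sqrt t$. Markov's inequality under $Q$ now yields
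\[
 \bar\Pi\bigl(\|f-f_0\|>e^{130}M_t(Q)\bigr)\le e^{-2t}+e^{128t}e^{-130t}\le e^{-t}.
\]
By (L2), $M_t(\bar\Pi)\lesssim M_t(Q)$. For $t<m$, compare the two measures at level $m$ and use (L1). Thus for all $t\ge1$,
\begin{equation}\label{eq:moments}
 c\kappa^{-1}M_t(Q)\le M_t(\bar\Pi)\le C\kappa M_t(Q).
\end{equation}
Together with (i) and Lemma~\ref{le:ws} this is (iii).

\emph{Step 5: general $\G$.} Replace $K$ by $P_kK$, with $P_k$ finite rank orthogonal projections increasing to the identity. By dominated convergence, $Q^{(k)}\to Q$ in total variation and $m^{(k)}\to m$. For each $f$ the likelihood ratios against $f_0$ converge in $L^1(P_{Kf_0}^n)$, and therefore they converge in $L^1(P_{Kf_0}^n\otimes\Pi)$. So the posteriors converge in total variation in probability, and $\bar\Pi^{(k)}\to\bar\Pi$ in total variation. Log-concavity passes to the limit. By (L1) and (L2), all moments of $\|f-f_0\|$ and $|x|$ are bounded along both sequences. By uniform integrability, \eqref{eq:moments} and the first claim of (ii) pass to the limit too. The other statements follow from these as before.
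\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:example}]
Write $f=(s,y)\in\R\times\R^d$, and take $Kf=y$, $\|f\|=|s|$ and $f_0=0$. Let $g(y)=(|y|-0.8\sqrt d)_+$ and $\lambda=\sqrt d/20$. The prior has the log-concave density proportional to $e^{-|y|^2/2-\lambda s}1\{s\ge g(y)\}$. Under the prior, under $Q$ and under every posterior, $s-g(y)$ is exponential with rate $\lambda$.

Under $Q$, the law of $y$ is $N(0,\frac12\mathrm{Id})$ reweighted by $e^{-\lambda g}$. For large $d$ this weight equals one with Gaussian probability at least $1/2$, so the density relative to the Gaussian is at most $2$. Hence $m\le d+1$, and by Gaussian concentration
\[
 Q(g>r)\le2e^{-(0.09\sqrt d+r)^2}\le2e^{-0.18r\sqrt d}.
\]
Thus $0<\Omega_t(Q)\asymp M_t(Q)\lesssim t/\sqrt d$.

Under the posterior, the law $\beta'$ of $y$ is $\beta=N(Z/2,\frac12\mathrm{Id})$ reweighted by $e^{-\lambda g}$. Using (L5) in both directions, as in \eqref{eq:tilt},
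\[
 2W_2^2(\beta,\beta')\le\lambda\int g\,d(\beta-\beta')\le\lambda W_2(\beta,\beta'),
\]
so $W_2(\beta,\beta')\le\lambda/2$. The average of $\beta$ over $Z$ is $N(0,\frac34\mathrm{Id})$, whose mean norm exceeds $0.86\sqrt d$ for large $d$. Therefore
\[
 r_n(t)\asymp M_t(\bar\Pi)\ge\E\int g\,d\beta'\ge0.06\sqrt d-\lambda/2=0.035\sqrt d .\qedhere
\]
\end{proof}

\subsubsection{Mildly ill-posed problems}\label{sec:pmild}

\begin{proof}[Proof of Theorem~\ref{th:mild}]
Let $a=\alpha+p+1/2$, so that $\gamma=(p/a)(1/q-1/2)_+$.

(i) Let $k=\lceil n^{1/(2a)}\rceil$ and $\xi_{0,i}=i^{\alpha+1/2}f_{0,i}\in[-R,R]$. The event that $|\xi_i-\xi_{0,i}|\le(i/k)^a$ for all $i\le k$ has prior probability at least $c^k(k!/k^k)^a\ge e^{-Ck}$. Independently, $\sum_{i>k}(f_i-f_{0,i})^2\le Ck^{-2\alpha}$ with probability at least $1/2$. On the intersection of these events, $\|f-f_0\|\lesssim k^{-\alpha}$ and $\|f-f_0\|_{-p}\lesssim k^{-\alpha-p}$. So \eqref{eq:mass2} holds with $\rho_n\asymp k^{-\alpha}$, $\epsilon_n\asymp k^{-\alpha-p}$ and $t=n\epsilon_n^2\asymp k$.

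Let $q_0=\min(q,2)$. By \cite{GK}, $\|\sum_iu_i\xi_i\|_{L^t}\lesssim t^{1/q_0}(\sum_iu_i^2)^{1/2}$. Hence every $h\in\cZ_t$ satisfies $\|h\|_{\alpha+1/2}\lesssim k^{1/q_0}$. If also $|Kh|\le\epsilon_n$, H\"older's inequality gives
\[
 \|h\|\le\|h\|_{-p}^{1-p/a}\|h\|_{\alpha+1/2}^{p/a}\lesssim k^{-(\alpha+p)(1-p/a)+p/(aq_0)}=k^{-\alpha+\gamma}.
\]
Corollary~\ref{co:mass} finishes the proof.

(ii) Fix a small $\theta\in(0,1/4]$. For a large integer $k$ put $n=\lfloor\theta k^{2a}\rfloor$, $b_i=\sqrt n\,i^{-a}$ and $I=\{k+1,\dots,2k\}$. Let $v=k^{-1/2}1_I$, and let $j$ be the largest integer with $b_j\ge\sqrt k(\theta k)^{-1/q}$. Then $b_i\le\sqrt\theta$ on $I$, and
\[
 j\asymp k^{1+(1/q-1/2)/a},\qquad j>2k .
\]
Carry out this construction along a sequence $k_r$ that grows so fast that the groups $I_r\cup\{j_r\}$ are disjoint. Define
\[
 Vh=\sum_rh_{j_r}v_r,\qquad K=(\mathrm{Id}+V)\operatorname{diag}(i^{-p}).
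\]
The operator $V$ has norm one and $V^2=0$. So $\mathrm{Id}+V$ has the bounded inverse $\mathrm{Id}-V$, and \eqref{eq:smooth} holds. Put $f_{0,i}=i^p/\sqrt{n_r}$ for $i\in I_r$, and $f_{0,i}=0$ otherwise. Then $f_0\in\Theta(R)$ with $R=2^a\sqrt{2/\theta}$.

Take $n=n_r$ and drop the index $r$. The posterior factorises over the groups. Put $u=b_j\xi_j$ and $y=(b_i\xi_i)_{i\in I}$. On our group, $\sqrt nKf$ equals $\vartheta=(u,y+uv)$, and its true value is $\vartheta_0=(0,\sqrt k\,v)$. The likelihood is proportional to
\[
 \mathcal K=\exp\bigl(\ip{\vartheta_0+Z}\vartheta-|\vartheta|^2/2\bigr).
\]
Since $\E e^{s\xi_i}\le e^{Cs^2}$ for $|s|\le1/2$,
\[
 \E_0\int_{u\le\sqrt k/10}\mathcal K\,d\Pi=\int_{u\le\sqrt k/10}e^{\sqrt k\,u+\sum_iy_i}\,d\Pi\le e^{k/10+C\theta k}.
\]
The event $\{0.4\sqrt k\le u\le0.6\sqrt k\}$ has prior probability at least $ce^{-\theta k}$ for large $k$, and on it $\sqrt k\,u-u^2\ge0.24k$. Conditionally on this event, $y$ is centred and independent of $u$, with $\E|y|^2\le C\theta k$, and the mean of $\vartheta$ has norm at most $\sqrt k$. Jensen's inequality gives
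\[
 \log\int\mathcal K\,d\Pi\ge0.24k-C\theta k-O_P(\sqrt k).
\]
The constants $C$ in the last two displays do not depend on $\theta$. For small $\theta$, the posterior probability of $u\le\sqrt k/10$ therefore tends to zero. On the complementary event,
\[
 \|f-f_0\|\ge f_j=uj^p/\sqrt n\gtrsim k^{-\alpha+\gamma}\asymp\zeta_n .\qedhere
\]
\end{proof}

\subsubsection{Severely ill-posed problems}\label{sec:psevere}

\begin{proof}[Proof of Theorem~\ref{th:severe}]
Let $x=\sqrt nK(f-f_0)$ and $\xi_{0,i}=i^{\alpha+1/2}f_{0,i}$. Put
\[
 \lambda_i=c\sqrt n\,e^{-i^p}i^{-\alpha-1/2},\qquad x'=(\lambda_i(\xi_i-\xi_{0,i}))_i,
\]
with $c$ chosen so that $2|x'|^2\le|x|^2\le C|x'|^2$. Let $k$ be the largest index with $\lambda_k\ge1$. Then $k\asymp(\log n)^{1/p}$, and $\lambda_{i+1}\le\lambda_i/e$ for all $i$.

Under the product measure $dQ'\propto e^{-|x'|^2/2}d\Pi$, the variables $z_i=\max(1,\lambda_i)(\xi_i-\xi_{0,i})$ are independent, with densities bounded by $Ce^{-cz^2}$. Indeed, the density of $\xi_i-\xi_{0,i}$ under the prior is bounded below on $[-1,1]$, and bounded above by $Ce^{-cz^2}$ because $q\ge2$ and $|\xi_{0,i}|\le R$. In particular,
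\[
 \int|x'|^2dQ'\lesssim\sum_i\min(1,\lambda_i^2)\lesssim k .
\]
Now $dQ_n\propto e^{-H}dQ'$, where $H=(|x|^2-|x'|^2)/2\ge|x|^2/4$. By Jensen's inequality, $\int e^{-H}dQ'\ge e^{-Ck}$. Hence $Q_n\le e^{Ck}Q'$, and $0\le\KL(Q_n\|Q')\le Ck-\int H\,dQ_n$ shows that $m_n\lesssim k$.

We have $\|f-f_0\|^2=\sum_iw_i^2z_i^2$, where $w_i=i^{-\alpha-1/2}/\max(1,\lambda_i)$. These weights increase at least geometrically up to $i=k$. Thus $\max_iw_i\le k^{-\alpha-1/2}$ and $\sum_iw_i^2\lesssim k^{-2\alpha}$. Take $t=Ck\ge m_n$. Bernstein's inequality gives
\[
 M_t(Q')^2\lesssim\sum_iw_i^2+t\max_iw_i^2\lesssim k^{-2\alpha}.
\]
By \eqref{eq:moments}, $M_1(\bar\Pi_n)\le M_t(\bar\Pi_n)\lesssim M_t(Q_n)\lesssim M_t(Q')\lesssim k^{-\alpha}$.
\end{proof}

\section{Discussion}\label{sec:disc}

For a log-concave prior, the two posterior hypotheses in the theorem of \cite{KS} can be replaced by prior mass. The rate is then governed by the mass of a neighbourhood of $f_0$ and by the moments of linear functionals. In white noise the description is exact for the direct problem, and exact at all levels $t\ge m_n$ for the inverse problem.

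Below that level our bounds are not always attained. Proposition~\ref{pr:example} shows that the noiseless posterior does not determine the rate there, and Theorem~\ref{th:mild} shows that the term $\omega_t$ can be the true rate. For particular priors and losses, such as the supremum norm, the rate in probability can be faster than $r_n(m_n)$, in line with the findings of \cite{HRS}. We have no general formula for it.

Two further limitations remain. For hierarchical priors, \eqref{eq:h1} and \eqref{eq:h2} must still be verified, and the remark after Corollary~\ref{co:mass} shows that prior mass alone cannot do this. Also, while the loss is arbitrary, we removed \eqref{eq:h2} only for Hilbertian testing distances. Whether Theorem~\ref{th:cover} holds in every Banach space is closely related to the generalized dual Sudakov conjecture of \cite{MMP}, which we do not settle.

\end{document}
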